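# Quantal Response Equilibrium and Gradual Play: When Reasoning Alone Reaches Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rationality, common belief in rationality, and transparency of the distribution of payoff shocks do not imply quantal response equilibrium (QRE), even in Matching Pennies. We study these assumptions when each population moves in small cohorts that see a running tally of earlier choices. For every finite game, three properties are equivalent: gradual play makes rationalizability coincide with QRE for all smooth shock distributions; the QRE is unique for all such distributions; and a matrix of payoff differences passes a principal-minor test. No complementarity, bound on the strength of interaction, or common prior is needed. For a given shock distribution we find a sharp spectral threshold. Below it, $n$ steps of reasoning leave an error of order $2^{-n}$ however many cohorts there are, and large finite populations also play approximately the QRE. Finally, we characterize the games in which a common prior yields QRE under simultaneous moves. They form a strictly smaller class.

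## 1. Introduction

Quantal response equilibrium (QRE), introduced by McKelvey and Palfrey [18], is a standard statistical model of play in experimental games. It lets private payoff shocks disturb choices, but it retains the most demanding part of Nash equilibrium: every agent forecasts the others' action distributions correctly.

Where do correct forecasts come from? Liu and Maccheroni [17] pose this question in the language of epistemic game theory. Building on Battigalli and Siniscalchi [2], they assume rationality, common belief in rationality, and *transparency* of the shock distribution $p$, meaning that $p$ is true and commonly believed. The resulting concept is $\Delta^p$-rationalizability, and every QRE satisfies it. They obtain a partial converse for $2\times2$ games that are degenerate or have strategic complementarities after relabeling, in line with Milgrom and Roberts [21]. The converse fails in asymmetric Matching Pennies, a leading application of QRE. In their example the QRE is unique, yet rationalizable frequencies range over nearly the whole unit interval.

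This paper shows that such failures come from requiring a whole population to move at one instant. We keep the payoffs and the shocks, and let agents move in cohorts that see a tally of earlier choices, as in a vaccination campaign with published uptake. Each agent moves once and cares only about the final totals. Nobody is assumed to extrapolate from the tally, and the first cohort sees nothing at all. Nevertheless, in a class of games that we identify exactly, every cohort can deduce the QRE.

Theorem 1 fixes the game and $p$. An index $\kappa$, built from the *positive real* eigenvalues of the quantal response map, governs whether gradual play determines the outcome after every history. If $\kappa<1$, every sufficiently fine schedule does so, and the outcome is the QRE. If $\kappa>1$, arbitrarily fine schedules fail. Negative and nonreal eigenvalues are harmless, however large.

Theorem 2 is the main result. In any finite game, gradual play yields QRE for all smooth $p$ *if and only if* the QRE is unique for all smooth $p$, and both properties are equivalent to an explicit condition on payoffs. The condition covers all two-person zero-sum games and an open set of two-person games of every size. It also covers Jordan's [15] game, in which stochastic fictitious play can cycle (Benaïm and Hirsch [3]) and on which Hart and Mas-Colell [11] base their impossibility theorem for uncoupled dynamics. Theorem 3 extends the positive result to finite populations, using the ordinary rationalization procedure of [17].

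Liu and Maccheroni point out that their procedure may require infinitely deep reasoning, and that exact common belief in $p$ is hard to achieve. Theorem 1 addresses both concerns. The depth needed for a given accuracy does not grow with the number of cohorts, and small doubts about $p$ or about rationality have proportionally small effects.

One might instead keep simultaneous moves and add a common prior, as in Aumann [1]. Theorem 4 characterizes the finite games in which this yields QRE for all smooth $p$. The condition is a weighted zero-sum identity, and it is strictly stronger than the condition of Theorem 2.

The idea that observable sequential decisions help agents deduce an equilibrium is due to Guesnerie [9], who showed that they relax the stability condition in the cobweb model. Our contribution is to determine its reach in general finite games. Kalai [16] shows that equilibria of large games approximately survive changes in timing; we ask when nothing else survives. Frankel and Pauzner [7] obtain uniqueness from staggered moves, but use complementarities and aggregate shocks. Comparing actual play with an equilibrium function of the state, as our proofs do, is the master-equation method of mean field games (Cardaliaguet et al. [5]). Here it is applied without equilibrium beliefs.

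Theorem 2 also contributes to the question of when QRE is unique. Known sufficient conditions rest on zero-sum structure, monotonicity, or contraction (Hofbauer and Hopkins [13], Melo [20], Wang [27]). Our necessary and sufficient condition uses principal minors in the manner of Gale and Nikaido [8] and Sandberg and Willson [25]. The sufficiency half of Theorem 4 resembles Ui's [26] monotonicity argument for correlated equilibrium. The necessity half uses linear duality, as do Moulin and Vial [22] and Hart and Schmeidler [12].

Section 2 sets out the model and an example. Section 3 contains the results on gradual play, and Section 4 treats the common prior. Section 5 concludes. Proofs are collected in Appendix A.

## 2. Quantal response equilibrium and gradual play

### 2.1. Quantal response equilibrium

Let $G=\langle I,(A_i,u_i)_{i\in I}\rangle$ be a finite game with $|A_i|\ge2$, and let $X=\times_i\Delta(A_i)$, with the Euclidean norm. Each $i$ is a population of mass one. An agent of population $i$ has a type $\theta\in\Theta_i=\mathbb R^{A_i}$, distributed according to $p_i$. If she chooses $a$ and the profile of action distributions is $y\in X$, she receives $u_i(a,y_{-i})+\theta_a$.

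Write $v_i(y)=(u_i(a,y_{-i}))_{a\in A_i}$. For $t\in\mathbb R^{A_i}$, let $Q_i(t)$ be the distribution of the maximizer of $t_a+\theta_a$. We call $p=(p_i)_{i\in I}$ **smooth** iff each $p_i$ has a positive density, each difference $\theta_a-\theta_b$ with $a\ne b$ has a bounded density, and each $Q_i$ is twice continuously differentiable. Logit and probit shocks are smooth, as are finite mixtures of their translates. All shock distributions below are smooth.

The *quantal response map* is $F(y)=(Q_i(v_i(y)))_{i\in I}$. By multilinearity, $v$ and $F$ extend to the affine hull of $X$. The values of $F$ are interior to $X$, and $DF(y)$ denotes its derivative on the tangent space of $X$.

**Definition 1.** A profile $\pi\in X$ is a **quantal response equilibrium (QRE)** iff $\pi=F(\pi)$.

### 2.2. Schedules and $\Delta^p$-rationalizability

A **schedule** is a list of positive numbers $h_1,\dots,h_T$ with sum one. Its **mesh** is $\max_kh_k$. At date $k$, a cohort of mass $h_k$ from each population moves, and types within it are distributed according to $p_i$. Let $s_k=h_k+\dots+h_T$ be the mass still to move, with $s_{T+1}=0$.

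Before moving, cohort $k$ sees the **tally** $z_k\in(1-s_k)X$ of earlier choices. If the cohort's action distributions are $x_k\in X$, then $z_{k+1}=z_k+h_kx_k$. Everyone's payoff is evaluated at the **outcome** $y=z_{T+1}$. We call a pair $(k,z)$ a *history*.

We assume that, at every history, agents are rational and there is common belief that current and future movers are rational and have shock distribution $p$. This is expressed by the following procedure, a population version of backward rationalizability (Perea [24], Penta [23]).

**Definition 2.** The **$\Delta^p$-rationalization procedure** runs at all histories at once.

**Step 0.** Let $R^0_k(z)=X$.

Given the sets $R^n$, let $Y^n_k(z)$ be the set of outcomes of paths that start at $z_k=z$ and have $x_r\in R^n_r(z_r)$ for all $r\ge k$.

**Step $n+1$.** A pair $(\theta,a)$ of population $i$ survives at $(k,z)$ iff $a$ is optimal for $\theta$ against some finitely supported belief on $Y^n_k(z)$. Let $x\in R^{n+1}_k(z)$ iff each $x_i$ is the action marginal of a distribution that is concentrated on surviving pairs and has type marginal $p_i$.

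These sets decrease with $n$. Let $Y^\infty_k(z)=\bigcap_nY^n_k(z)$. The elements of $Y^\infty:=Y^\infty_1(0)$ are the **$\Delta^p$-rationalizable outcomes**.

For two-person games and $T=1$, this is the concept of [17]. With more players we also allow correlated beliefs, which only strengthens our positive results. Our negative results on gradual play use degenerate beliefs, so they do not depend on this choice.

The procedure **with slack $\eta\ge0$** enlarges each $R^{n+1}_k(z)$ to the points of $X$ within distance $\eta$ of it. Slack accommodates a share of irrational agents of order $\eta$. It also accommodates disagreement about $p$ of order $\eta$ in total variation.

We call $y\in X$ a **continuation equilibrium** at $(k,z)$ iff

$$y=z+s_kF(y).\tag{CE}$$

One exists by Brouwer's theorem. At the initial history, continuation equilibria are the QREs.

**Proposition 1.** *Let $y$ be a continuation equilibrium at $(k,z)$, where $k\le T$.*

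*(i) We have $y\in Y^\infty_k(z)$. In particular, every QRE is $\Delta^p$-rationalizable under every schedule.*

*(ii) Suppose that $\mathrm{Id}-s_{k+1}DF(y)$ is invertible and that $DF(y)$ has an eigenvalue $\mu\in\mathbb C$ with $h_k|\mu|>|1-s_{k+1}\mu|$. Then $Y^\infty_k(z)\neq\{y\}$. If $y$ is a QRE, then also $Y^\infty\ne\{y\}$.*

Part (ii) shows the mechanism. Suppose that cohort $k$ changes its forecast along an eigenvector. Once the reaction of later cohorts is included, the outcome changes by $h_k\mu/(1-s_{k+1}\mu)$ times as much. Under simultaneous moves this multiplier is $\mu$. Under a fine schedule it is small at every date, unless $\mu$ is real and at least one.

### 2.3. An example: Matching Pennies

In a $2\times2$ game, identify $y_i$ with the probability of $i$'s first action. Say that the game is *of Matching Pennies type* iff one player's gain from her first action is increasing in the opponent's probability and the other's is decreasing. Let $\ell_i=\max_{[0,1]}|F_i'|$ and $\ell=\sqrt{\ell_1\ell_2}$.

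**Proposition 2.** *(i) In a game of Matching Pennies type, suppose that $h_k<s_{k+1}/2$ for all $k<T$ and that $h_T\ell<1$. Then the QRE is the only $\Delta^p$-rationalizable outcome.*

*(ii) In symmetric Matching Pennies with payoffs $0$ and $1$ and logit precision $\lambda$, every schedule with a unique $\Delta^p$-rationalizable outcome has $T\ge\log_2(1+\lambda/2)$.*

Cohort sizes in (i) may shrink geometrically. The number of dates needed in Matching Pennies is therefore of order $\log\lambda$.

**Example 1.** Consider the following game with logit precision $\lambda=5$.

| $1\backslash2$ | $H$ | $T$ |
|---|---|---|
| $H$ | $9,0$ | $0,1$ |
| $T$ | $0,1$ | $1,0$ |

This is Example 3 of [17]. With simultaneous moves, the smallest rationalizable frequency of every action is close to zero. Here $\ell_1=12.5$ and $\ell_2=2.5$, so $\ell<5.6$. At each of five dates, let 30 percent of those still waiting move, and let the rest move at a sixth date. Then $h_k/s_{k+1}=3/7$ and $h_6=0.7^5<1/5.6$. Only the QRE is rationalizable. ▲

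## 3. When gradual play turns $\Delta^p$-rationalizability into QRE

### 3.1. A given distribution of shocks

For $y\in X$, let $\rho(y)$ be the largest positive real eigenvalue of $DF(y)$, or $0$ if there is none. Define

$$m(y)=\min_{i,a}\frac{y_{i,a}}{F_{i,a}(y)}\in[0,1],\qquad \kappa(G,p)=\sup_{y\in X}m(y)\rho(y).$$

By (CE), $m(y)$ is the largest mass that can still be waiting at a history where $y$ is a continuation equilibrium.

**Theorem 1.** *(i) Suppose that $\kappa(G,p)<1$. Then every history has a unique continuation equilibrium $\Phi(s_k,z)$, and so there is a unique QRE $\pi^*$. There are $\delta,C>0$, depending only on $(G,p)$, such that for every schedule of mesh at most $\delta$, every slack $\eta$, every history, and every $n$,*

$$\|y-\Phi(s_k,z)\|\le C(2^{-n}+\eta)\quad\text{for all }y\in Y^n_k(z).$$

*In particular, without slack the rationalizable outcome is unique after every history, and $Y^\infty=\{\pi^*\}$.*

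*(ii) Suppose that $\kappa(G,p)>1$. Then there are schedules of arbitrarily small mesh under which some history has more than one rationalizable outcome.*

The proof of (i) follows the continuation equilibrium along an arbitrary path. It stays fixed when a cohort responds to it, and otherwise moves in proportion to the cohort's size times its forecast error. Errors at one level of reasoning are therefore bounded by a weighted sum of current and later errors at the level below. This gives a contraction whose rate does not depend on $T$.

Uniqueness of the QRE for the given $p$ cannot replace the condition on $\kappa$.

**Example 2.** Three players choose $a_i\in\{-1,1\}$ under logit precision one, with

$$u_1=a_1(8a_2-20a_3),\qquad u_2=a_2(8a_1-20a_3),\qquad u_3=a_3(a_1+a_2)/4.$$

In a QRE, mean actions satisfy $\bar a_1=\tanh(8\bar a_2-20\bar a_3)$ and $\bar a_2=\tanh(8\bar a_1-20\bar a_3)$. These equations force $\bar a_1=\bar a_2=:t$, and then $t=\tanh(8t-20\tanh(t/2))$. Since $20\tanh(t/2)>8t$ on $(0,1]$, the uniform profile is the only QRE.

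There $DF$ has eigenvalues $-8$ and $4\pm\sqrt6$. Take any schedule with rational cohort sizes, and let $\mu=4+\sqrt6$. At some date, $s_{k+1}<1/\mu<s_k$. Proposition 1(ii) applies, so some rationalizable outcome is not a QRE. ▲

### 3.2. All distributions of shocks

Like the condition of [17], our next condition involves payoffs alone. A **switch** $e=(i;a,b)$ is a pair of distinct actions of one player, listed in an arbitrary fixed order. Let $\mathcal E$ be the set of switches. For $e=(i;a,b)$ and $f=(j;c,d)$, put $H_{ef}(x)=0$ if $i=j$, and otherwise

$$H_{ef}(x)=u_i(a,c,x_{-ij})-u_i(b,c,x_{-ij})-u_i(a,d,x_{-ij})+u_i(b,d,x_{-ij}).$$

This entry measures how much the switch $f$ encourages the switch $e$. The condition is:

$$\text{for every }x\in X,\text{ all principal minors of }-H(x)\text{ are nonnegative.}\tag{U}$$

It does not depend on how the pairs are ordered. Recall that a game is *polymatrix* iff each $u_i$ is a sum of functions of $(a_i,a_j)$, $j\neq i$. In such games, which include all two-person games, $H$ is constant and (U) is a finite list of inequalities.

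**Theorem 2.** *For every finite game, the following are equivalent.*

*(a) For every smooth $p$ and every sufficiently fine schedule, there is exactly one $\Delta^p$-rationalizable outcome, and it is a QRE.*

*(b) For every smooth $p$, there is some schedule under which all $\Delta^p$-rationalizable outcomes are QREs.*

*(c) For every smooth $p$, the QRE is unique.*

*(d) Condition (U) holds.*

*In that case $\kappa(G,p)=0$ for every smooth $p$.*

The required mesh in (a) may depend on $p$. When (U) fails, the proof gives a finite mixture of translated logit distributions for which no schedule works.

**Corollary 1.** *Condition (U) holds in:*

1. *every zero-sum polymatrix game, and hence every two-person zero-sum game;*
2. *every $2\times2$ game of Matching Pennies type;*
3. *Jordan's binary-action game, in which player 1 wants to match player 2, player 2 wants to match player 3, and player 3 wants to mismatch player 1;*
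4. *a nonempty open set of two-person games of every size.*

Limits of logit QREs as noise vanishes are Nash equilibria [18]. Under (U), small shocks and a sufficiently fine schedule therefore bring the unique rationalizable outcome arbitrarily close to a Nash equilibrium, even when the only Nash equilibrium is completely mixed.

### 3.3. Finite populations

Definition 2 treats agents as negligible, and it maintains belief in rationality after unexpected tallies. Neither feature is essential.

Let each population have $N$ agents with independent types, and take a schedule with each $Nh_k$ an integer. At date $k$, $Nh_k$ agents of each population move simultaneously. The tally is the vector of earlier action counts divided by $N$, and payoffs are evaluated at the final tally $y^N$. An agent can now influence later movers, and she takes this into account.

A strategy assigns an action to each tally the agent might see. We apply the procedure of [17, Definition 2] to this strategic form. A type–strategy pair that survived step $n$ survives step $n+1$ iff the strategy maximizes the type's expected payoff against some belief that

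- is a product across the other agents,
- has the true type marginals, and
- is concentrated on pairs that survived step $n$.

No assumption is made about belief revision. A **rationalizable profile** gives each agent, independently, a distribution over type–strategy pairs that has the true type marginal and is concentrated on pairs surviving all steps. Such profiles exist, since any agent QRE (McKelvey and Palfrey [19]) provides one.

**Theorem 3.** *Suppose that $\kappa(G,p)<1$, as is the case under (U). There are $\delta,C>0$ such that for every $N$, every such schedule of mesh at most $\delta$, and every rationalizable profile,*

$$\mathbb E\|y^N-\pi^*\|\le C/\sqrt N .$$

The distance to the QRE is thus of the order of ordinary sampling error.

## 4. Simultaneous play and the common prior

We now return to simultaneous moves and ask what a common prior adds. Agents may have any information about an underlying state, but the shock distribution is $p$ in every state. As usual, rationality in all states is summarized by obedience constraints (Aumann [1], Bergemann and Morris [4]).

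**Definition 3.** A **common-prior model** consists of a finite state space $\Omega$, a full-support prior, and measurable maps $\sigma_i:\Omega\times\Theta_i\to\Delta(A_i)$. Its outcome in state $\omega$ is given by $y_i(\omega)=\int\sigma_i(\omega,\theta)\,dp_i(\theta)$. For all $i$, all $a,b\in A_i$, and almost all $\theta$, it satisfies

$$\mathbb E_\omega\Big[\sigma_i(\omega,\theta)(a)\big(u_i(a,y_{-i}(\omega))+\theta_a-u_i(b,y_{-i}(\omega))-\theta_b\big)\Big]\ge0.\tag{O}$$

For $e=(i;a,b)$, let $d_e$ be the vector with entry $1$ at $(i,a)$, entry $-1$ at $(i,b)$, and zeros elsewhere. Write $B\zeta=\sum_e\zeta_ed_e$. Given $x\in X$, define

$$\psi^x_e(\zeta)=\zeta_e\;d_e\cdot\big[v(x+B\zeta)-v(x)\big].$$

This is the mass of agents making the switch $e$, multiplied by the change in the gain from that switch. Consider the following condition.

**(Z)** For every interior $x\in X$ and every nonempty $S\subseteq\mathcal E$, there is a nonzero $\gamma\in\mathbb R^S_+$ such that $\sum_{e\in S}\gamma_e\psi_e^x(\zeta)=0$ for all $\zeta\in\mathbb R^S$.

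In a polymatrix game the identity reads $\gamma_eH_{ef}=-\gamma_fH_{fe}$ for $e,f\in S$. It says that interactions are zero-sum once the switches are weighted. Zero-sum polymatrix games satisfy it with equal weights.

**Theorem 4.** *A finite game satisfies (Z) if and only if, for every smooth $p$, the outcome of every common-prior model is a QRE in every state.*

**Corollary 2.** *Condition (Z) implies (U), and Jordan's game shows that the converse fails. With at least three players, or two players who each have at least three actions, the payoffs satisfying (Z) form a Lebesgue null set.*

Hence whenever a common prior yields QRE for all smooth $p$, gradual play does so too. On an open set of games, only gradual play does.

## 5. Concluding remarks

Correct forecasts can be derived from rationality, common belief in rationality, and transparency of $p$, provided that play is gradual and the tally is public. Theorem 2 identifies the games in which this works for all smooth shocks. It suggests a direct experiment: hold payoffs fixed and vary only how often the tally is published. The QRE is the same across treatments, while the rationalizable set can shrink from nearly everything to a point.

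The results have limits. They do not justify QRE under simultaneous moves beyond Theorem 4. Theorem 1 leaves the case $\kappa=1$ open, and its converse concerns some history, which need not be the initial one. Games with several QREs call for further assumptions, such as the aggregate shocks of [7] or of Cecchin and Delarue [6].

## Appendix A. Proofs

We use three standard facts.

- *Index formula.* If a $C^1$ map $f$ sends a compact convex set into its relative interior, and $\det(\mathrm{Id}-Df)\ne0$ at every fixed point, then the signs of these determinants sum to one.
- *Linearized instability.* If the derivative of a $C^1$ map of a Euclidean space at a fixed point has an eigenvalue of modulus above one, then orbits starting arbitrarily near that point leave some fixed neighborhood of it.
- *Gordan's theorem.* For a real matrix $M$, either $Mt$ is strictly positive for some $t$, or $\gamma^\top M=0$ for some nonzero $\gamma\ge0$.

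**Lemma 1.** *There is $L>0$ with the following property. Fix $y\in X$ and $\epsilon\ge0$. Suppose that types have distribution $p$, and that each agent of population $i$ chooses an action $b$ maximizing $\mathbb E\,u_i(b,\tilde y_{-i})+\theta_b$. Here $\tilde y\in X$ is random, its law may depend on the agent and on $b$, and $\mathbb E\|\tilde y-y\|\le\epsilon$. Then the resulting action distributions $x$ satisfy $\|x-F(y)\|\le L\epsilon$.*

*Proof.* Let $c$ be a Lipschitz constant of $v$ on $X$. Each expected payoff is within $c\epsilon$ of $v_{i,b}(y)$. An agent who does not best respond to $y$ therefore has

$$|v_{i,a}(y)+\theta_a-v_{i,b}(y)-\theta_b|\le2c\epsilon$$

for some $a\ne b$. Differences of shocks have bounded densities, so such types have mass at most a constant times $\epsilon$. Almost all other types make the choice that defines $F(y)$. ∎

**Lemma 2.** *Suppose that $\kappa<1$. There is $K$ such that $\|(\mathrm{Id}-sDF(y))^{-1}\|\le K$ whenever $y\in X$ and $0\le s\le m(y)$. For each $s\in[0,1]$ and $z\in(1-s)X$, the equation $y=z+sF(y)$ has a unique solution $\Phi(s,z)$, and $\Phi(s,\cdot)$ is $K$-Lipschitz.*

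*Proof.* If $0\le s\le m(y)$, every real eigenvalue $\mu$ of $DF(y)$ has $s\mu\le\kappa<1$. Thus $\det(\mathrm{Id}-sDF(y))$ is nonzero, and it is positive by continuity from $s=0$. The pairs $(s,y)$ in question form a compact set, which gives $K\ge1$.

The case $s=0$ is immediate. For $s>0$, the map $y\mapsto z+sF(y)$ sends $X$ into its interior. Every fixed point has $s\le m(y)$ and hence a positive determinant. By the index formula there is exactly one. The implicit function theorem gives $D_z\Phi=(\mathrm{Id}-sDF(\Phi))^{-1}$, and $(1-s)X$ is convex. ∎

**Lemma 3.** *Let $c>0$ and $b,d\ge0$, and let the mesh be at most $(\log2)/(4c)$. Suppose that nonnegative numbers $\epsilon_k^n$ satisfy*

$$\epsilon^0_k\le d,\qquad \epsilon_k^{n+1}\le b+c\sum_{r\ge k}h_r\epsilon_r^n .$$

*Then $\epsilon_k^n\le\exp(4c)(2^{-n}d+2b)$.*

*Proof.* The bound on the mesh gives

$$\sum_{r\ge k}h_r\exp(4cs_r)\le2\int_0^{s_k}\exp(4cs)\,ds\le\frac{\exp(4cs_k)}{2c}.$$

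Hence $M_n=\max_k\exp(-4cs_k)\epsilon^n_k$ satisfies $M_0\le d$ and $M_{n+1}\le b+M_n/2$. ∎

When $\kappa<1$, we write $\epsilon_k^n$ for the supremum of $\|y-\Phi(s_k,z)\|$ over all date-$k$ tallies $z$ and all $y\in Y_k^n(z)$.

**Proof of Proposition 1.** (i) If $y$ is a continuation equilibrium at $(k,z)$, it is also one at $(k+1,z+h_kF(y))$. The path on which every remaining cohort plays $F(y)$ thus ends at $y$, and $y$ is a continuation equilibrium all along it.

We show by induction on $n$ that $Y^n$ contains all continuation equilibria at all histories. This is clear for $n=0$. If it holds for $n$, the degenerate belief on $y$ puts $F(y)$ in $R^{n+1}$ at every history on that path. Hence $y\in Y_k^{n+1}(z)$.

The sets $R^{n+1}_k(z)$ are convex. Part (i) therefore gives the following fact.

(∗) If $x$ is a convex combination of points $F(w)$ with $w\in Y^n_k(z)$, then every solution of $y'=z+h_kx+s_{k+1}F(y')$ belongs to $Y_k^{n+1}(z)$.

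(ii) By the implicit function theorem, there is a $C^1$ map $g$ near $y$ with $g(y)=y$ and

$$g(w)=z+h_kF(w)+s_{k+1}F(g(w)).$$

Its derivative at $y$ has the eigenvalue $h_k\mu/(1-s_{k+1}\mu)$, of modulus above one. Since $F(y)$ is interior, $Y_k^0(z)=z+s_kX$ contains a neighborhood of $y$. Take a small closed ball around $y$, inside this neighborhood, that is left by orbits starting arbitrarily near $y$.

The exit times of these orbits tend to infinity. Read each orbit backward from its last point before exit, and extract a diagonal subsequence. We obtain points $w_0,w_1,\dots$ in the ball with $g(w_{j+1})=w_j$, such that $g(w_0)$ is not in the interior of the ball. In particular $w_0\neq y$. Since $w_n\in Y^0_k(z)$, repeated use of (∗) gives $w_0\in Y_k^n(z)$ for every $n$.

If $y$ is a QRE, then $z=(1-s_k)y$. This tally is reached when all earlier cohorts play $y$, which survives every step by the proof of (i). Hence $w_0\in Y^\infty$. ∎

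**Proof of Proposition 2.** (i) We may assume that $F_1$ is nondecreasing and $F_2$ is nonincreasing. Then $DF$ has no positive real eigenvalue, so Lemma 2 applies. We prove by backward induction on $k$ that $\epsilon^n_k\to0$.

Fix $(k,z)$. Let $r_i^n$ and $w_i^n$ be the oscillations (supremum minus infimum) of $y_i$ and $F_i(y_j)$ over $Y_k^n(z)$. Since $\Phi(s_k,z)\in Y^n_k(z)$, it suffices to show that $r_i^n\to0$ uniformly in $z$. Best responses are threshold rules, so $x_i$ has oscillation at most $w_i^n$ over $R_k^{n+1}(z)$. For $k=T$ this gives $r_i^{n+1}\le h_T\ell_ir_j^n$, and the claim follows from $h_T\ell<1$.

Let $k<T$, and write $h=h_k$ and $s=s_{k+1}$. The sequences $w^n_i$ decrease in $[0,1]$. Given an integer $m$, we can thus choose $n\in(m,2m]$ with $w_i^{n-1}-w_i^n\le2/m$ for both $i$. Below, $o(1)$ tends to zero as $m\to\infty$, uniformly in $z$. By the induction hypothesis, every $y\in Y_k^n(z)$ satisfies

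$$y=z+hx+sF(y)+o(1)\quad\text{for some }x\in R_k^n(z).$$

Take two such outcomes whose second coordinates are within $o(1)$ of the supremum and the infimum, and let $\Delta$ denote the first minus the second. Then $\Delta F_1=w_1^n+o(1)$, so $\Delta y_1\ge(s-h)w_1^n-o(1)$. This implies $\Delta F_2\le o(1)$. Consequently

$$r_1^n\ge(s-h)w_1^n-o(1),\qquad r_2^n\le hw_2^n+o(1).$$

Using extreme first coordinates instead gives $\Delta y_2\le-(s-h)w_2^n+o(1)$ and $\Delta F_1\le o(1)$. We obtain the same two inequalities with the players exchanged. Therefore $(s-2h)w_i^n\le o(1)$. Since $s>2h$, both $w_i^n$ and $r_i^n$ are $o(1)$, and so is $r_i^{2m}$.

(ii) At the QRE, $DF$ has purely imaginary eigenvalues of modulus $\ell=\lambda/2$. By Proposition 1(ii), uniqueness requires $h_k\ell\le1+s_{k+1}\ell$ for all $k$. Thus $1+s_k\ell\le2(1+s_{k+1}\ell)$, and so $1+\ell\le2^T$. ∎

**Proof of Theorem 1.** (i) Lemma 2 gives $\Phi$. Consider a path from $(k,z)$ with $x_r\in R_r^{n+1}(z_r)$ for all $r\ge k$, and let $y_r=\Phi(s_r,z_r)$. Its outcome is $y_{T+1}$. By Lemma 1,

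$$\|x_r-F(y_r)\|\le L\epsilon_r^n+\eta .$$

Uniqueness in (CE) gives $y_r=\Phi(s_{r+1},z_r+h_rF(y_r))$, while $y_{r+1}=\Phi(s_{r+1},z_r+h_rx_r)$. Hence

$$\|y_{r+1}-y_r\|\le Kh_r\|x_r-F(y_r)\|.\tag{1}$$

Summing over $r\ge k$ and taking suprema yields

$$\epsilon_k^{n+1}\le K\eta+KL\sum_{r\ge k}h_r\epsilon_r^n.$$

Apply Lemma 3 with $c=KL$, $b=K\eta$, and $d=\operatorname{diam}X$. The last assertion follows with Proposition 1(i).

(ii) There are $y\in X$ and a real eigenvalue $\mu$ of $DF(y)$ with $0<1/\mu<m(y)$. Choose $s'$ and $s$ arbitrarily close together, with $0<s'<1/\mu<s\le m(y)$ and $1/s'$ not an eigenvalue. Take a fine schedule with $s_k=s$ and $s_{k+1}=s'$ for some $k$.

Then $z=y-sF(y)$ lies in $(1-s)X$, and $y$ is a continuation equilibrium at $(k,z)$. Since $h_k\mu>1-s'\mu>0$, Proposition 1(ii) applies. ∎

**A family of shock distributions.** The next construction is used for Theorems 2 and 4. Haile, Hortaçsu, and Kosenok [10] show that shocks can be chosen to match any interior choice probabilities. We also need to control how these probabilities respond to payoffs.

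Fix an interior $x\in X$, payoff vectors $\bar v=(\bar v_i)_i$, a set $S\subseteq\mathcal E$, and a number $\alpha>0$ with $\alpha|\mathcal E|<\min_{i,a}x_{i,a}$. For interior $q\in\Delta(A_i)$ and $\lambda>0$, let $\Lambda_i(q,\lambda)$ be the law of

$$\theta_a=-\bar v_{i,a}+(\log q_a+g_a)/\lambda,$$

where the $g_a$ are independent standard extreme value variables. Under this law, choice probabilities at payoffs $\bar v_i+t$ are proportional to $q_a\exp(\lambda t_a)$. At $t=0$ they equal $q$, and their derivative is $\lambda\sum_{e=(i;a,b)}q_aq_b\,d_ed_e^\top$.

Let $S_i$ be the set of $i$'s switches in $S$. For $e\in S_i$, let $q^e$ give a small probability $\tau>0$ to each action outside $e$ and divide the rest equally between the two actions of $e$. Put

$$p_i=\alpha\sum_{e\in S_i}\Lambda_i(q^e,\lambda)+(1-\alpha|S_i|)\,\Lambda_i(q^0,\lambda_0),\qquad q^0=\frac{x_i-\alpha\sum_{e\in S_i}q^e}{1-\alpha|S_i|}.\tag{2}$$

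The bound on $\alpha$ makes $q^0$ interior. Thus $p$ is smooth, and $Q_i(\bar v_i)=x_i$ for all $\lambda,\lambda_0>0$ and all small $\tau$.

**Proof of Theorem 2.** The map $Q_i$ is the gradient of $t\mapsto\mathbb E[\max_a(t_a+\theta_a)-\max_a\theta_a]$. Its derivative is symmetric, has nonpositive off-diagonal entries, and has zero row sums (see Hofbauer and Sandholm [14]). The derivative of $(Q_i)_i$ at $v(y)$ can therefore be written $BWB^\top$, with $W=\operatorname{diag}(w_e)$ and $w_e\ge0$. Also $H(y)=B^\top Dv(y)B$.

Using $\det(\mathrm{Id}-MM')=\det(\mathrm{Id}-M'M)$ and expanding in principal minors, we get

$$\det(\mathrm{Id}-sDF(y))=\det(\mathrm{Id}-sWH(y))=1+\sum_{\emptyset\ne S\subseteq\mathcal E}s^{|S|}\Big(\prod_{e\in S}w_e\Big)\det(-H_S(y)).\tag{3}$$

Suppose that (d) holds. Then (3) is at least one for every $s\ge0$. Thus $DF(y)$ has no positive real eigenvalue, and $\kappa=0$. Theorem 1 gives (a) and (c), and (a) implies (b).

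Suppose that (d) fails. It remains to show that (b) and (c) fail. By continuity, $\det(-H_S(x))<0$ for some $S$ and some interior $x$. Take $p$ as in (2), with $\bar v=v(x)$. Then $x$ is a QRE.

As $\tau,\lambda_0\to0$, the weights at $x$ tend to $\alpha\lambda/4$ on $S$ and to zero elsewhere. With these limiting weights and $s=1$, expression (3) is a polynomial in $\lambda$ with a negative leading coefficient. Choose $\lambda$ large, and then $\tau$ and $\lambda_0$ small, so that $\det(\mathrm{Id}-DF(x))<0$. Then $x$ is an isolated QRE, and by the index formula there is another QRE $x'$. Hence (c) fails.

Since $x$ is isolated, some convex combination $\tilde x$ of $x$ and $x'$ is not a QRE. Take any schedule, and let $y$ solve $y=h_1\tilde x+(1-h_1)F(y)$. Both $x=F(x)$ and $x'=F(x')$ lie in $Y^\infty$, so (∗) gives $y\in Y^\infty$. If $y$ were a QRE, its equation would give $y=\tilde x$, a contradiction. Hence (b) fails. ∎

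**Proof of Corollary 1.** In a zero-sum polymatrix game, taking second differences of $\sum_iu_i=0$ gives $H_{ef}+H_{fe}=0$. A real skew-symmetric matrix has nonnegative principal minors. In cases 2 and 3 each player has one switch, and all proper principal minors vanish. The remaining minor is $-H_{12}H_{21}>0$ in case 2 and $-H_{12}H_{23}H_{31}>0$ in case 3.

For case 4, let $S=S_1\cup S_2$. The minor $\det(-H_S)$ vanishes for all payoffs unless $|S_1|=|S_2|$ and the vectors $d_e$, $e\in S$, are linearly independent. In that case it equals $\det(M_1)\det(-M_2)$, where $M_j=(d_e^\top u_jd_f)_{e\in S_1,f\in S_2}$ and $u_j$ is viewed as an $A_1\times A_2$ matrix.

Each such $\det M_1$ is a nonzero polynomial in $u_1$. Choose $u_1$ at which none of them vanishes, and set $u_2=-u_1$. All these minors are then strictly positive, and they remain so in nearby games. ∎

**Proof of Theorem 3.** Call an agent's behavior *$n$-admissible* iff it is induced by a distribution with the true type marginal that is concentrated on pairs surviving step $n$.

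We first show that, under $k$-admissible behavior, every agent of date at most $k$ chooses every action with positive probability at every tally. Suppose that this holds for $k-1$; for $k=1$ the supposition is vacuous. Then every belief allowed at step $k$ or later gives positive probability to every date-$k$ tally. A surviving strategy of a date-$k$ agent must thus be optimal at each tally. Types whose shock for $a$ exceeds all their other shocks by more than $2\max|u_i|$ always choose $a$, and they have positive probability. This completes the induction. It also shows that, from step $T$ on, surviving strategies are optimal at every tally.

Let $\hat\epsilon_k^n$ be the supremum of $\mathbb E\|y^N-\Phi(s_k,z)\|$ over all date-$k$ tallies $z$ and all $n$-admissible behavior from date $k$ on, *allowing one date-$k$ agent to behave arbitrarily*. Because of this exception, $\hat\epsilon^n_k$ bounds an agent's forecast error for each action she considers.

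Fix $n\ge T$, and consider behavior of the kind that defines $\hat\epsilon_k^{n+1}$. Let $y_r=\Phi(s_r,z_r)$. Write the realized action frequencies of cohort $r$ as $x_r=\bar x_r+\xi_r$, where $\bar x_r$ is their conditional mean given the past. Each agent moves once, so choices within a cohort are conditionally independent. This and Lemma 1 give

$$\mathbb E\|\xi_r\|^2\le\frac{|I|}{Nh_r},\qquad \|\bar x_r-F(y_r)\|\le L\hat\epsilon_r^n+\frac{2}{Nh_k}\mathbf 1_{\{r=k\}}.\tag{4}$$

Subtracting the equations (CE) for $y_r$ and $y_{r+1}$ gives

$$y_{r+1}-y_r=h_r(x_r-F(y_r))+s_{r+1}(F(y_{r+1})-F(y_r)).$$

Let $M_r=(\mathrm{Id}-s_{r+1}DF(y_r))^{-1}$. It is determined by the past, and $\|M_r\|\le K$ because $s_{r+1}\le s_r\le m(y_r)$. Since $F$ is $C^2$, Taylor's theorem and (1) give

$$y_{r+1}-y_r=h_rM_r\xi_r+h_rM_r(\bar x_r-F(y_r))+\nu_r,$$

where

$$\|\nu_r\|\le Ch_r^2\|x_r-F(y_r)\|^2\le Ch_r^2\|\xi_r\|^2+Ch_r\|\bar x_r-F(y_r)\|.$$

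Here and below, $C$ denotes constants that depend only on $(G,p)$.

The terms $h_rM_r\xi_r$ are martingale differences. By (4), $\sum_rh_r^2\,\mathbb E\|\xi_r\|^2\le|I|/N$, so their sum has expected norm at most $K\sqrt{|I|/N}$. Summing over $r\ge k$ and using (4) for the other terms yields

$$\hat\epsilon_k^{n+1}\le\frac C{\sqrt N}+C\sum_{r\ge k}h_r\hat\epsilon_r^n .$$

For small mesh, Lemma 3, started at step $T$, gives $\limsup_n\hat\epsilon_1^n\le C/\sqrt N$. A rationalizable profile is $n$-admissible for every $n$, and $\Phi(1,0)=\pi^*$. ∎

**Proof of Theorem 4.** *Sufficiency.* Assume (Z). Fix a smooth $p$, a QRE $\pi$, and a common-prior model. The profile $\pi$ is interior, and almost every type has a unique best response to it. Let $n_{ab}(\omega)$ be the mass of agents who play $a$ in state $\omega$ and whose best response to $\pi$ is $b$. For $e=(i;a,b)$, put $\zeta_e=n_{ab}-n_{ba}$. Then $y(\omega)=\pi+B\zeta(\omega)$.

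Let $\Gamma_e(\omega)=d_e\cdot[v(y(\omega))-v(\pi)]$. For a type whose unique best response to $\pi$ is $b$, condition (O) reads

$$\mathbb E_\omega[\sigma_i(\omega,\theta)(a)\,\Gamma_e]\ \ge\ \big(v_{i,b}(\pi)+\theta_b-v_{i,a}(\pi)-\theta_a\big)\,\mathbb E_\omega[\sigma_i(\omega,\theta)(a)].$$

The first factor on the right is strictly positive. Integrating over these types gives $\mathbb E[n_{ab}\Gamma_e]\ge0$, strictly unless $n_{ab}\equiv0$. Likewise $-\mathbb E[n_{ba}\Gamma_e]\ge0$, strictly unless $n_{ba}\equiv0$.

Therefore $\mathbb E\,\psi_e^\pi(\zeta)>0$ for every $e$ in $S=\{e:\zeta_e\not\equiv0\}$. By (Z), the set $S$ is empty. Thus $y(\omega)=\pi$ in every state.

*Necessity.* Suppose that (Z) fails at $x$ and $S$. Since $v_i$ is affine in each opponent's distribution and does not depend on $i$'s own, we can write

$$\psi_e^x(\zeta)=\sum_{J\subseteq S,\ |J|\ge2}M_{eJ}\prod_{f\in J}\zeta_f\qquad(e\in S,\ \zeta\in\mathbb R^S).$$

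By Gordan's theorem, there is $t$ with $\sum_JM_{eJ}t_J>0$ for all $e\in S$. Choose $\epsilon>0$ with $3\epsilon|\mathcal E|<\min_{i,a}x_{i,a}$. On $\Omega=\{-\epsilon,\epsilon\}^S$, give the state $\zeta$ the probability

$$2^{-|S|}\Big(1+\beta\sum_Jt_J\,\epsilon^{-2|J|}\prod_{f\in J}\zeta_f\Big).$$

For small $\beta>0$ this is a full-support prior. It has $\mathbb E\zeta_e=0$ and $\mathbb E\prod_{f\in J}\zeta_f=\beta t_J$. Hence

$$\eta:=\min_{e\in S}\mathbb E\,\psi_e^x(\zeta)/\epsilon>0 .$$

Take $p$ as in (2), with $\alpha=3\epsilon$ and $\bar v=\mathbb E\,v(x+B\zeta)$. In the mixture component of $e=(i;a,b)$, call a type *marginal* iff both of the following hold:

- the gap $\chi=\bar v_{i,a}+\theta_a-\bar v_{i,b}-\theta_b$ satisfies $|\chi|<\eta$;
- at $\bar v_i$, both $a$ and $b$ are better for this type than every other action by more than $4\max|u_i|$.

The second property makes the other actions inferior against every profile. Choose $\lambda$ large and then $\tau$ small, so that in each of these components at least two thirds of the agents are marginal. By symmetry, half of the marginal agents prefer $a$ at $\bar v_i$.

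For each $e\in S$, select a mass $2\epsilon$ of its marginal agents, independently of their types. Let them play $a$ when $\zeta_e=\epsilon$ and $b$ when $\zeta_e=-\epsilon$. Let all other agents best respond to $\bar v$ in every state. The outcome in state $\zeta$ is then $x+B\zeta$.

The unselected agents satisfy (O), because their expected payoff vector is $\bar v_i$. For a selected agent, the indicator of playing $a$ is $(1+\zeta_e/\epsilon)/2$. The left side of (O) for $a$ against $b$ is therefore

$$\frac\chi2+\frac{\mathbb E\,\psi^x_e(\zeta)}{2\epsilon}>0 .$$

For $b$ against $a$ it is the same expression with $-\chi$ in place of $\chi$. Averaging these rules conditional on $\theta$ gives maps $\sigma_i$ that satisfy (O).

It remains to make some outcome differ from a QRE. Since $\mathbb E\,\psi^x_e(\zeta)>0$, there are $i$ and a state $\zeta$ for which $v_i(x+B\zeta)-\bar v_i$ is not a constant vector. Then $F_i(x+B\zeta)$ varies with $\lambda_0$, through the last term of (2). The construction works for every $\lambda_0$ and always produces the same outcomes. We can thus choose $\lambda_0$ with $F(x+B\zeta)\ne x+B\zeta$. ∎

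**Proof of Corollary 2.** Every QRE defines a common-prior model with one state. Under (Z), the sufficiency proof shows that its outcome equals any given QRE. The QRE is therefore unique for every smooth $p$, and Theorem 2 gives (U).

Now take $S=\mathcal E$ and the uniform profile $x$. The quadratic terms in (Z) give $\gamma_eH_{ef}(x)=-\gamma_fH_{fe}(x)$. In Jordan's game these equations force $\gamma=0$, so (Z) fails.

Outside a null set of games, $H_{ef}(x)\ne0$ whenever $e$ and $f$ belong to different players. The equations then force all $\gamma_e$ to be positive. Along any cycle $e_1,\dots,e_r,e_{r+1}=e_1$ whose consecutive switches belong to different players, they imply

$$\prod_{j=1}^rH_{e_je_{j+1}}(x)=(-1)^r\prod_{j=1}^rH_{e_{j+1}e_j}(x).$$

Use three switches of three different players, or two switches from each of two players. The $2r$ entries involved can be set freely by the choice of payoffs. The identity is thus a nontrivial polynomial equation, and its solutions form a null set. ∎
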